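\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{Random geometric graphs with Lipschitz kernels:\\
a short proof of the sharp detection threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on the unit sphere in $\mathbb{R}^d$ and join $i$ to $j$ with probability $K(\iprod{x_i}{x_j})$. Mao, Wu and Xu proved that if $K$ is smooth, bounded away from $0$ and $1$, and has $K'(0)\neq0$, then this graph stops being distinguishable from an \ER{} graph at dimension $d=n^{3/4}$.

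We give a short, elementary proof of their theorem. Its impossibility part follows from a non-asymptotic inequality: for every $L$-Lipschitz kernel with $K(1-K)\ge v$, the two graphs are within total variation distance $C(nL^2/v)^{3/2}/d^2$. The inequality also gives the thresholds for scaled and sparse linear kernels.

The idea is to reveal the latent points one coordinate at a time instead of one vertex at a time. The conditional edge probabilities form a martingale, and Taylor's formula shows that each of its $d$ steps moves the law of the graph by $O(n^{3/2}/d^3)$. No posterior analysis or polynomial approximation of the kernel is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem setup}

\paragraph{Random geometric graph}
Let $x_1,\ldots,x_n$ be independent uniform points on $S^{d-1}$, and let $K:[-1,1]\to[0,1]$ be measurable. The random geometric graph (RGG) with kernel $K$ has edge indicators $(A_{ij})_{i<j}$ that are independent given the points, with means $K(\iprod{x_i}{x_j})$. We write $P$ for its law and $Q$ for the law of the \ER{} graph $G(n,p)$, where $p=\E K(\iprod{x_1}{x_2})$.

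\paragraph{Detection problem}
An observer sees the graph, but not the points, and must decide between $P$ and $Q$. We call $d_*$ the \emph{critical dimension} if, as $n\to\infty$, we have $\TV(P,Q)\to1$ for $d\ll d_*$ and $\TV(P,Q)\to0$ for $d\gg d_*$.

For step-function kernels and constant $p$, Bubeck, Ding, Eldan and R\'acz \cite{BDER16} found $d_*=n^3$; sparser graphs are treated in \cite{BBN20,LMSY22,DMSWX26a,HMS26,DMSWX26b}. Liu and R\'acz \cite{LR23} gave upper and lower bounds for smooth kernels with Gaussian latent points. Mao, Wu and Xu \cite{MWX26} then proved that $d_*=n^{3/4}$ on the sphere for smooth kernels with $K'(0)\ne0$. Since then, Luo \cite{Luo26} has determined the threshold for dense polynomial kernels of bounded degree, and Huang and Li \cite{HL26} for classes of kernels with a cusp or a vanishing derivative at the origin. In these three papers the impossibility proof is the hard part.

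This paper reproves the main theorem of \cite{MWX26} by a different method, with the following results.
\begin{itemize}
\item We bound $\TV(P,Q)$ for all $n$, all $d$ and all Lipschitz kernels bounded away from $0$ and $1$. The proof takes about two pages.
\item We deduce that $d_*=n^{3/4}$, with smoothness weakened to Lipschitz continuity and differentiability at the origin.
\item The same bound gives the extensions in \cite{MWX26} to scaled and sparse linear kernels, over wider ranges of the parameters.
\end{itemize}

\subsection{Notation}

We assume $n\ge3$ and write $a\ll b$ for $a/b\to0$. The coordinates of $x_i$ are $x_{i1},\ldots,x_{id}$. The inner product $\tau\triangleq\iprod{x_1}{x_2}$ is distributed as any one coordinate. A standard Gaussian vector $g\in\mathbb{R}^d$ has independent length and direction, so $\E g_1^{2j}=\E|g|^{2j}\,\E\tau^{2j}\ge d^j\,\E\tau^{2j}$. Since $\tau$ is symmetric, this comparison of moments gives the three inequalities in
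\begin{equation}
\E\tau^2=\frac1d,\qquad \E\tau^4\le\frac3{d^2},\qquad
\E e^{d\tau^2/4}\le\sqrt2,\qquad
\mathbb{P}[|\tau|>\alpha]\le2e^{-d\alpha^2/2}\quad(\alpha>0).
\label{eq:moments}
\end{equation}

The standardized kernel and edges, and the signed triangle count of \cite{BDER16}, are
\[
\kappa\triangleq\frac{K-p}{\sqrt{p(1-p)}},\qquad
\bar A_{ij}\triangleq\frac{A_{ij}-p}{\sqrt{p(1-p)}},\qquad
T\triangleq\sum_{i<j<k}\bar A_{ij}\bar A_{jk}\bar A_{ik}.
\]
For a function $f$ on $[-1,1]$, put $\|f\|\triangleq(\E f(\tau)^2)^{1/2}$. This is also the Hilbert--Schmidt norm of the operator with kernel $f(\iprod xy)$ on $L^2$ of the uniform probability measure on $S^{d-1}$. Inside a trace, $f$ stands for this operator and products are compositions.

\section{Main results}

\subsection{Fixed kernel}

Our first theorem contains \cite[Theorem 1]{MWX26}, which is the case $K\in C^\infty$.

\begin{theorem}\label{thm:fixed}
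Fix a Lipschitz kernel $K:[-1,1]\to(0,1)$ that is differentiable at $0$ with $K'(0)\neq0$, and let $d\ge2$. Then $d_*=n^{3/4}$. If $1\ll d\ll n^{3/4}$, thresholding $T$ distinguishes $P$ from $Q$ with vanishing error.
\end{theorem}

The condition $d\to\infty$ in the last sentence is a standing assumption in \cite[Section 2.1]{MWX26}. The impossibility part comes from the next inequality, in which $K$ may depend on $n$ and $d$.

\begin{theorem}\label{thm:tv}
There is an absolute constant $C$ such that, for all $n$ and $d\ge1$, every $L$-Lipschitz kernel with $K(1-K)\ge v>0$ on $[-1,1]$ satisfies
\[
\TV(P,Q)\le\frac{C}{d^2}\left(\frac{nL^2}{v}\right)^{3/2}.
\]
\end{theorem}

\subsection{Low-SNR and high-SNR regimes}

Because Theorem~\ref{thm:tv} is uniform in the kernel, it also applies when the signal-to-noise ratio (SNR) varies with $n$.

\begin{corollary}[Scaled kernel]\label{cor:scaled}
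Fix a measurable $K:\mathbb{R}\to[0,1]$ that is Lipschitz near $0$ and differentiable at $0$, with $0<K(0)<1$ and $K'(0)\ne0$. Consider the RGG with kernel $K_r(t)=K(rt)$, where $r=r_n>0$.
\begin{enumerate}
\item[(a)] If $d\ll n^{3/4}r^{3/2}$ and $r\ll\sqrt d$, then $\TV(P,Q)\to1$.
\item[(b)] If $d\gg n^{3/4}r^{3/2}$, and either $r\ll1$ or $r\ll\sqrt{d/\log n}$, then $\TV(P,Q)\to0$.
\end{enumerate}
\end{corollary}

This threshold appears in \cite[Theorem 2]{MWX26} for $n^{-1/2+\epsilon}\ll r\ll1$. It appears in \cite[Theorem 4]{MWX26} for $1\ll r\le d^{1/12-\epsilon}$, when $K$ is a distribution function satisfying tail and Fourier decay conditions. (The hypothesis $K'(0)\ne0$ is not listed in the latter statement, but is used in its proof.)

\begin{corollary}[Linear kernel]\label{cor:linear}
Let $K(t)=p+rt$, where $0<r\le p\le1/2$ may depend on $n$. If $r\le p/2$ or $nr^2/p\gtrsim(\log n)^{4/3}$, then $d_*=(nr^2/p)^{3/4}$.
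\end{corollary}

The case $nr^2/p\gtrsim(\log n)^2$ is \cite[Theorem 3]{MWX26}.

\subsection{Discussions}

\paragraph{Proof techniques}
The impossibility proof in \cite{MWX26} adds one vertex at a time and applies the chain rule for relative entropy, as in \cite{BBN20,LMSY22,LR23}. To reach $d\ll n$, it has to control the posterior law of the latent points. It does so by a change of measure and the Hanson--Wright inequality, and combines the result with a Wick expansion over multigraphs and a polynomial approximation of $K$. Huang and Li \cite{HL26} develop this posterior method further. Luo's theorem \cite{Luo26}, together with polynomial approximation, offers a second route to smooth kernels. Its proof uses a graph expansion of cumulants, higher-order integration by parts on the sphere, and a relative entropy comparison. The proof of Theorem~\ref{thm:tv} needs only rotation invariance, Taylor's formula, and the Cauchy--Schwarz and Jensen inequalities.

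Several ingredients have precedents. Changing one coordinate at a time and summing the errors is Lindeberg's method \cite{Lin22}. The closest use of such an argument that we know is by Brennan, Bresler and Nagaraj \cite{BBN20}, who compare a random intersection graph with $G(n,p)$ by planting its cliques one by one. Expanding a likelihood ratio in signed subgraphs and discarding those with a leaf is familiar from block models; see, e.g., \cite{HS17}. Bounding such an orthogonal expansion order by order in total variation is also standard in binomial approximation \cite{Roo01}. What we add is the observation that the coordinate martingale on the sphere reduces a nonlinear kernel to $d$ problems of this type, with errors that sum to the sharp rate. Our analysis of $T$ follows \cite{BDER16} and the variance computation in \cite[Section 4]{MWX26}, with a shorter estimate of the traces.

\paragraph{Scope}
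Theorem~\ref{thm:tv} sees the kernel only through $L$ and $v$. It therefore does not give the smaller thresholds found in \cite{Luo26,HL26} for degenerate kernels. We also do not address the recovery of the latent points, which the posterior analysis of \cite{MWX26} settles along the way.

\section{Proof outline}

This section motivates the proof of Theorem~\ref{thm:tv}; nothing later depends on it.

\paragraph{One coordinate at a time.}
Suppose first that $K(t)=\frac12+\frac t4$ and that the points are uniform on $\{\pm d^{-1/2}\}^d$. The edge probability is then $\frac12+\frac14\sum_kx_{ik}x_{jk}$, and we can add the $d$ terms one after another. Given the earlier terms, each new one plants a two-community block model of strength about $1/d$ in a graph with independent edges. For $d\gg\sqrt n$ this is a weak perturbation. Its leading effect is on triangles, and it costs $O(n^{3/2}/d^3)$ in total variation. The sum over $k$ is $O(n^{3/2}/d^2)$. One should expect no loss from the triangle inequality here, because every coordinate pushes the same statistic $T$ in the same direction.

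\paragraph{General kernels on the sphere.}
In general we replace the partial sums by the conditional expectations of $K(\iprod{x_i}{x_j})$ given the first $k$ coordinates of all points. The Lipschitz condition keeps the increments of order $L/d$. By rotation invariance, an increment still has mean zero after the new coordinate of one endpoint is revealed. Hence subgraphs with a leaf contribute nothing, just as in the block model.

\paragraph{Rare events.}
On the sphere a coordinate can be much larger than $d^{-1/2}$, and such rare events can ruin a full second moment computation. We therefore stop the Taylor expansion at order $n$ and bound the remainder in $\ell^1$. A graph without leaves has no more vertices than edges, and the same is true of any graph on $[n]$ with $n$ edges. So a single count handles both the main terms and the remainder.

\section{Counting signed triangles}

\begin{proposition}\label{prop:triangle}
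Let $K$, $d\ge1$ and $b\neq0$ depend on $n$, and put $h(t)=bt$. Suppose that $0<p<1$, that $K\le C_0p$ and $1-K\le C_0(1-p)$ for a constant $C_0$, and that $\|\kappa-h\|=o(|b|/\sqrt d)$. If $d\ll(nb^2)^{3/4}$, then thresholding $T$ distinguishes $P$ from $Q$ with vanishing error.
\end{proposition}

\begin{proof}
We use one textbook fact \cite[Chapter 1]{DX13}. For $d\ge2$, the space $L^2(S^{d-1})$ is the orthogonal sum of the constants and the spaces of spherical harmonics of degrees $1,2,\ldots$; each of the latter has dimension at least $d$; and an operator with kernel $f(\iprod xy)$ acts on every summand as a scalar. So if $\E f(\tau)=0$, every eigenvalue $\lambda$ of $f$ satisfies $d\lambda^2\le\|f\|^2$. This inequality is trivial for $d=1$. For centered $f_1,f_2,f_3$ it follows that
\begin{equation}
|\tr(f_1f_2f_3)|\le\frac{\|f_1\|\,\|f_2\|\,\|f_3\|}{\sqrt d},
\qquad \tr(f_1^4)\le\frac{\|f_1\|^4}{d}.
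\label{eq:traces}
\end{equation}

We have $\|h\|=|b|/\sqrt d$, and $\tr(h^3)=b^3/d^2$ because $\E x_1x_1^\top=I_d/d$. Write $\kappa=h+(\kappa-h)$ and expand $\tr(\kappa^3)$. By \eqref{eq:traces}, the seven terms that contain $\kappa-h$ are $o(|b|^3/d^2)$. Thus
\[
\E_PT=\binom n3\tr(\kappa^3)=(1+o(1))\binom n3\frac{b^3}{d^2}.
\]

Next we bound the variance. Under $P$, vertex-disjoint triangles are independent. Two triangles with exactly one common vertex are independent given its position, and their conditional means are constant by rotation invariance, so they are uncorrelated. For the remaining pairs, note that
\[
\E_P[\bar A_{12}^2\mid x_1,\ldots,x_n]=(1-p)\frac{K(\tau)}p+p\,\frac{1-K(\tau)}{1-p}\le C_0.
\]
Hence one triangle has variance at most $C_0^3$. Two triangles with one common edge have covariance at most
\[
\E_P[\bar A_{12}^2\bar A_{13}\bar A_{23}\bar A_{14}\bar A_{24}]
\le C_0\,\E\Big[\big(\E_{x_3}[\kappa(\iprod{x_1}{x_3})\kappa(\iprod{x_2}{x_3})]\big)^2\Big]
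=C_0\tr(\kappa^4),
\]
which is $O(b^4/d^3)$ by \eqref{eq:traces}. Since $\E_QT=0$ and $\Var_QT=\binom n3$, we obtain
\[
\frac{\Var_PT+\Var_QT}{(\E_PT-\E_QT)^2}
=O\left(\frac{d^4}{(nb^2)^3}+\frac1n\cdot\frac d{nb^2}\right).
\]
This tends to zero because $nb^2\gg d^{4/3}\ge d$. By Chebyshev's inequality, the test with threshold $\frac12\E_PT$ has vanishing error.
\end{proof}

\section{Detection lower bound for Lipschitz kernels}

We now prove Theorem~\ref{thm:tv}. The kernel takes values in the interval $I\triangleq\{s:s(1-s)\ge v\}$. Let $\calE\triangleq\binom{[n]}2$. For $q\in I^\calE$, the law of a graph with independent edges of probabilities $q_e$ is
\[
B_q(a)\triangleq\prod_{e\in\calE}q_e^{a_e}(1-q_e)^{1-a_e},\qquad a\in\{0,1\}^\calE.
\]
We treat laws as vectors indexed by $a$, so that total variation is half the $\ell^1$ distance.

For $0\le k\le d$, let $\calF_k$ be the $\sigma$-field generated by the first $k$ coordinates of all $n$ points, and define
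\[
q^{(k)}_{ij}\triangleq\E[K(\iprod{x_i}{x_j})\mid\calF_k]\in I,
\qquad P_k\triangleq\E B_{q^{(k)}}.
\]
Then $P_0=Q$ and $P_d=P$, so it suffices to compare $P_k$ with $P_{k-1}$.

\subsection{Step 1: Revealing one coordinate}

Fix $k\in[d]$ and put $\ell=d-k+1$. Write $(x_{ik},\ldots,x_{id})=\rho_iy_i$, where $\rho_i>0$ almost surely and $y_i\in S^{\ell-1}$. Let $u_i$ be the first coordinate of $y_i$. Given $\calF_{k-1}$, the $\rho_i$ are known and the $y_i$ are independent and uniform. Passing to $\calF_k$ reveals exactly $u_1,\ldots,u_n$.

\begin{lemma}\label{lem:increment}
Let $\Delta=q^{(k)}-q^{(k-1)}$.
\begin{enumerate}
\item[(a)] Conditionally on $\calF_{k-1}$, the variable $\Delta_{ij}$ is a function of $(u_i,u_j)$, and
\begin{equation}
\E[\Delta_{ij}\mid u_i]=\E[\Delta_{ij}\mid u_j]=0.
\label{eq:degenerate}
\end{equation}
\item[(b)] There are independent $Z_1,\ldots,Z_n\ge0$ with $\E e^{Z_i}\le2$ such that $\Delta_{ij}^2\le(32L/d)^2Z_iZ_j$ for all $i<j$.
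\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i<j$. Up to and including \eqref{eq:product}, we condition on $\calF_{k-1}$. We have
\[
K(\iprod{x_i}{x_j})=f(\iprod{y_i}{y_j}),\qquad
f(t)\triangleq K\Big(\sum_{s<k}x_{is}x_{js}+\rho_i\rho_jt\Big),
\]
and $f$ is Lipschitz on $[-1,1]$ with constant $\Lambda\triangleq L\rho_i\rho_j$. Thus $q_{ij}^{(k)}=\E[f(\iprod{y_i}{y_j})\mid u_i,u_j]$. By rotation invariance, $\iprod{y_i}{y_j}$ is independent of $y_i$, and hence of $u_i$. The same holds for $u_j$. This proves (a).

For (b), split off the first coordinates:
\[
\iprod{y_i}{y_j}=u_iu_j+\sqrt{(1-u_i^2)(1-u_j^2)}\;\xi.
\]
If $\ell\ge2$, then $\xi$ is the inner product of two independent uniform points of $S^{\ell-2}$, and is independent of $(u_i,u_j)$. If $\ell=1$, take $\xi=0$. In both cases $|\xi|\le1$ and $\E|\xi|\le\sqrt{3/\ell}$. The square root in the display lies between $1-u_i^2-u_j^2$ and $1$. So $D\triangleq q^{(k)}_{ij}-\E f(\xi)$ satisfies
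\[
|D|\le\Lambda\big(|u_iu_j|+(u_i^2+u_j^2)\,\E|\xi|\big).
\]
As $\E u_i^2=1/\ell$, this gives $\E|D|\le3\Lambda/\ell$. Using $\Delta_{ij}=D-\E D$ and $u_i^2\le|u_i|$, we get
\begin{equation}
|\Delta_{ij}|\le|D|+\E|D|
\le L\rho_i\rho_j\big(|u_i|+\sqrt{3/\ell}\big)\big(|u_j|+\sqrt{3/\ell}\big).
\label{eq:product}
\end{equation}
By Cauchy--Schwarz, $\rho_i^2(|u_i|+\sqrt{3/\ell})^2\le4\rho_i^2(u_i^2+1/\ell)=32Z_i/d$, where
\[
Z_i\triangleq\frac d8\Big(x_{ik}^2+\frac1\ell\sum_{s=k}^dx_{is}^2\Big).
\]
This variable depends only on $x_i$. It is a convex combination of the variables $dx_{is}^2/4$, so $\E e^{Z_i}\le\sqrt2$ by convexity and \eqref{eq:moments}.
\end{proof}

\subsection{Step 2: Taylor expansion}

For $H\subset\calE$, write $\Delta_H\triangleq\prod_{e\in H}\Delta_e$. Let $\calH_m$ be the family of sets of $m$ edges that together touch at most $m$ vertices. Note that $\calH_1$ and $\calH_2$ are empty, while $\calH_n$ contains every set of $n$ edges.

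\begin{lemma}\label{lem:taylor}
Let $u_1,\ldots,u_n$ be independent, and let each $\Delta_{ij}$ be a function of $(u_i,u_j)$ satisfying \eqref{eq:degenerate}. If $q\in I^\calE$ is deterministic and $q+\Delta\in I^\calE$, then
\[
\|\E B_{q+\Delta}-B_q\|_1\le\sum_{m=3}^n\Big(v^{-m}\sum_{H\in\calH_m}\E\Delta_H^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The map $w\mapsto B_w$ is affine in each variable $w_e$. Its mixed derivative in the variables indexed by $H$ is
\[
\partial_HB_w(a)=B_w(a)\prod_{e\in H}\frac{a_e-w_e}{w_e(1-w_e)}.
\]
Let $w\in I^\calE$. Under $a\sim B_w$, the products on the right are orthogonal for distinct $H$ and have second moments at most $v^{-|H|}$. By Cauchy--Schwarz, for any real numbers $c_H$,
\begin{equation}
\Big\|\sum_{|H|=m}c_H\,\partial_HB_w\Big\|_1\le\Big(v^{-m}\sum_{|H|=m}c_H^2\Big)^{1/2}.
\label{eq:orthogonal}
\end{equation}
Taylor's formula for $s\mapsto B_{q+s\Delta}$, with remainder of order $n$, gives after taking expectations
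\[
\E B_{q+\Delta}-B_q=\sum_{m=1}^{n-1}\sum_{|H|=m}(\E\Delta_H)\,\partial_HB_q
+\E\int_0^1n(1-s)^{n-1}\sum_{|H|=n}\Delta_H\,\partial_HB_{q+s\Delta}\,\mathrm{d}s.
\]
If $|H|=m$ and $H\notin\calH_m$, then some vertex $i$ has degree one in $H$. Integrating over $u_i$ first and using \eqref{eq:degenerate} shows that $\E\Delta_H=0$. So \eqref{eq:orthogonal} and $(\E\Delta_H)^2\le\E\Delta_H^2$ bound the terms with $m<n$ as claimed.

For the remainder, fix $s$ and the value of $\Delta$, and apply \eqref{eq:orthogonal} at $w=q+s\Delta\in I^\calE$. The weight $n(1-s)^{n-1}$ integrates to one, so the remainder has norm at most $\E\big[(v^{-n}\sum_{H\in\calH_n}\Delta_H^2)^{1/2}\big]$. Jensen's inequality gives the term $m=n$.
\end{proof}

\subsection{Step 3: Summing over subgraphs}

\begin{lemma}\label{lem:count}
Suppose $\Delta_{ij}^2\le\delta^2Z_iZ_j$, where the $Z_i\ge0$ are independent and $\E e^{Z_i}\le2$. Then for $m\le n$,
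\[
\sum_{H\in\calH_m}\E\Delta_H^2\le(4n\delta^2)^m.
\]
\end{lemma}

\begin{proof}
Every $H\in\calH_m$ lies inside some set $U$ of exactly $m$ vertices. For fixed $U$,
\[
\sum_{H\subset\binom U2,\ |H|=m}\Delta_H^2
\le\frac1{m!}\Big(\sum_{e\in\binom U2}\Delta_e^2\Big)^m
\le\frac{\delta^{2m}}{2^m\,m!}\Big(\sum_{i\in U}Z_i\Big)^{2m}
\le\frac{\delta^{2m}(2m)!}{2^m\,m!}\prod_{i\in U}e^{Z_i}.
\]
The right side has expectation at most $\delta^{2m}(2m)!/m!$. There are at most $n^m/m!$ sets $U$, and $\binom{2m}m\le4^m$.
\end{proof}

\subsection{Step 4: Finishing up}

Set $\theta\triangleq\frac{64L}d\sqrt{n/v}$. By Lemma~\ref{lem:increment}(a), we may apply Lemma~\ref{lem:taylor} conditionally on $\calF_{k-1}$, with $q=q^{(k-1)}$. Jensen's inequality removes the conditioning, and Lemmas~\ref{lem:increment}(b) and~\ref{lem:count} bound the resulting sum:
\[
\|P_k-P_{k-1}\|_1
\le\E\big\|\E[B_{q^{(k)}}\mid\calF_{k-1}]-B_{q^{(k-1)}}\big\|_1
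\le\sum_{m=3}^n\Big(v^{-m}\sum_{H\in\calH_m}\E\Delta_H^2\Big)^{1/2}
\le\sum_{m=3}^n\theta^m.
\]
If $\theta\le1/2$, the last sum is at most $2\theta^3$, and summing over $k$ gives $\TV(P,Q)\le d\theta^3$. If $\theta>1/2$, then $8d\theta^3>1$. In either case,
\[
\TV(P,Q)\le8d\theta^3=\frac{2^{21}}{d^2}\left(\frac{nL^2}v\right)^{3/2}.
\]
This proves Theorem~\ref{thm:tv}. \qed

\section{Proofs of the detection thresholds}

\subsection{Proof of Theorem~\ref{thm:fixed}}

\paragraph{Upper bound: $d\ll n^{3/4}$.}
Suppose first that $d\to\infty$. Let $R(t)\triangleq K(t)-K(0)-K'(0)t$. Since $K$ is bounded and differentiable at $0$, for every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\begin{equation}
|R(t)|\le\epsilon|t|+C_\epsilon t^2\qquad\text{for all }t.
\label{eq:linearize}
\end{equation}
By \eqref{eq:moments}, $\|R\|=o(1/\sqrt d)$. In particular, $p=K(0)+\E R(\tau)\to K(0)\in(0,1)$. With $b=K'(0)/\sqrt{p(1-p)}$, the function
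\[
\kappa(t)-bt=\frac{R(t)-\E R(\tau)}{\sqrt{p(1-p)}}
\]
has norm $o(|b|/\sqrt d)$. So Proposition~\ref{prop:triangle} applies, and thresholding $T$ succeeds.

For fixed $d\ge2$ we count signed $4$-cycles, as noted in \cite{MWX26}. Since $K$ is continuous and nonconstant, $\tr(\kappa^4)>0$. The sum of $\prod_e\bar A_e$ over all $4$-cycles has mean $3\binom n4\tr(\kappa^4)$ under $P$ and mean $0$ under $Q$. Its variance is $O(n^7)$ under both, because the summands are bounded and vertex-disjoint cycles are independent. Hence $\TV(P,Q)\to1$. Passing to subsequences covers every sequence $2\le d\ll n^{3/4}$.

\paragraph{Lower bound: $d\gg n^{3/4}$.}
The Lipschitz constant $L$ and $v=\min K(1-K)>0$ do not depend on $n$. Theorem~\ref{thm:tv} gives $\TV(P,Q)=O(n^{3/2}/d^2)=o(1)$. \qed

\subsection{Proofs of Corollaries~\ref{cor:scaled} and~\ref{cor:linear}}

These kernels may approach $0$ or $1$ away from the origin, so we first clip them. For a kernel $K$ and $\alpha>0$, the kernel \emph{clipped at $\alpha$} is $\tilde K(t)\triangleq K(\max\{-\alpha,\min\{t,\alpha\}\})$. Let $\tilde P$ and $\tilde Q$ be the corresponding laws. Coupling edge by edge shows that $\TV(P,\tilde P)$ and $\TV(Q,\tilde Q)$ are each at most $\binom n2\E|K(\tau)-\tilde K(\tau)|$. By \eqref{eq:moments},
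\begin{equation}
\TV(P,Q)\le\TV(\tilde P,\tilde Q)+2n^2e^{-d\alpha^2/2}.
\label{eq:clip}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:scaled}]
(a) The bound \eqref{eq:linearize} holds on all of $\mathbb{R}$. It gives $\|R(r\,\cdot)\|\le\epsilon r/\sqrt d+\sqrt3\,C_\epsilon r^2/d$ for every $\epsilon>0$, so $\|R(r\,\cdot)\|=o(r/\sqrt d)$ when $r\ll\sqrt d$. As above, $p\to K(0)$, and Proposition~\ref{prop:triangle} applies with $b=rK'(0)/\sqrt{p(1-p)}$.

(b) Choose $c>0$ such that $K$ is Lipschitz and bounded away from $0$ and $1$ on $[-c,c]$, and clip $K_r$ at $\alpha=c/r$. The clipped kernel has $L=O(r)$ and $v=\Omega(1)$. Theorem~\ref{thm:tv} gives $\TV(\tilde P,\tilde Q)=O(n^{3/2}r^3/d^2)=o(1)$. If $r\ll1$, then eventually $\alpha\ge1$ and clipping changes nothing. If $r\ll\sqrt{d/\log n}$, the last term of \eqref{eq:clip} tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
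Here $\kappa(t)=bt$ with $b^2=r^2/(p(1-p))\asymp r^2/p$. For $d\ll(nr^2/p)^{3/4}$, Proposition~\ref{prop:triangle} applies with $C_0=2$.

Now let $d\gg(nr^2/p)^{3/4}$. If $r\le p/2$, then $K$ takes values in $[p/2,3p/2]$, and Theorem~\ref{thm:tv} with $L=r$ and $v=p/8$ gives $\TV(P,Q)\to0$. Otherwise $d\gg\log n$ by hypothesis. The kernel clipped at $1/2$ takes values in the same interval, so Theorem~\ref{thm:tv} and \eqref{eq:clip} give the same conclusion.
\end{proof}

\end{document}
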